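\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}^2}
\newcommand{\md}{\mathrm{d}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Optimal decomposition for polyatomic gases]{Regularity of All Orders and Optimal Decay of Singularities for the Homogeneous Polyatomic Boltzmann Equation}
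\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the space homogeneous Boltzmann equation with continuous internal energy, for hard potentials with an arbitrary integrable angular part. Every solution with a finite moment of order greater than two is shown to be the sum of two non-negative parts. One is infinitely differentiable in velocity and internal energy, uniformly in time. The other decays at every exponential rate below the minimum of the equilibrium collision frequency, and this threshold is optimal. No $L^2$ or entropy bound on the data is needed, and the whole range of the polyatomic parameter is covered. We also find the sharp velocity smoothing of the gain operator for angular kernels in $L^p$, $1\le p\le2$, propagate derivatives of all orders, and prove exponential convergence to equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

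Under angular cut-off, the Boltzmann flow damps the singularities of its initial datum without removing them. For monatomic gases, Mouhot and Villani \cite{MV} made this precise: a solution with $L^2$ data is the sum of a part with any prescribed Sobolev regularity and an exponentially small remainder. Alonso and \v{C}oli\'c \cite{AC} began the corresponding theory for polyatomic gases. They control one derivative in each microscopic variable, under restrictions on the molecule, the angular kernel and the data. Here we control all derivatives, remove these restrictions, and determine the exact rate at which singularities are damped.

\subsection{The Boltzmann equation with continuous internal energy}
A molecule has a state $z=(v,I)\in Z:=\R^3\times(0,\infty)$, made of its velocity and its internal energy \cite{BDLP}. Rescaling $I$, we take its mass to be $1$. We study the Cauchy problem
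\begin{equation}\label{BE}
\partial_tf=Q(f,f)=Q^+(f,f)-f\,\nu[f],\qquad f(0)=f_0,
\end{equation}
whose operators are defined in Section \ref{Sec model}. They depend on a polyatomic parameter $\alpha$, a potential exponent $\g$ and an angular kernel $b$. Unless stated otherwise, we assume only
\begin{equation}\label{hyp}
\alpha>-1,\qquad 0<\g\le2,\qquad b\ge0,\qquad 0<\|b\|_{L^1}<\infty .
\end{equation}
Norms of $b$ are those of $\sigma\mapsto b(e\cdot\sigma)$ on $\bS$, for a fixed unit vector $e$. We write
\[
M=c_M\,I^\alpha\exp\big(-(\tfrac12|v-U|^2+I)/T\big)
\]
for the Maxwellian with the mass, momentum and energy of $f_0$.

\subsection{Functional spaces}
Let $\br z=(1+\frac12|v|^2+I)^{1/2}$ and $\|h\|_{L^p_k}=\|\br z^kh\|_{L^p(Z)}$. The space $\dot H^s_v$ has the norm $\||D_v|^sh\|_{L^2(Z)}$. Higher regularity is measured with the vector fields
\[
X_i=\partial_{v_i}\quad(i=1,2,3),\qquad X_4=v\cdot\nabla_v+2I\partial_I .
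\]
We denote by $X^\beta$ a product of $|\beta|$ of them, acting on distributions in the open set $Z$, and set
\[
\|h\|_{W^N_k}=\sum_{|\beta|\le N}\|X^\beta h\|_{L^1_k},\qquad
\|h\|_{C^N_{\theta,k}}=\sum_{|\beta|\le N}\|I^{-\theta}X^\beta h\|_{L^\infty_k}.
\]
The space $\cS_\alpha=\bigcap_{N,k}C^N_{\alpha,k}$ consists of the functions $h\in C^\infty(Z)$ such that
\begin{equation}\label{Salpha}
|\partial_v^\beta\partial_I^jh(v,I)|\le C_{\beta,j,k}\,I^{\alpha-j}\br z^{-k}\qquad\text{for all }\beta,j,k .
\end{equation}
These are the bounds satisfied by $M$. Finally, for $s\ge0$ and $a\in\R$, let
\[
\|h\|_{\mathcal K^s_a}^2=\sum_{j\in\mathbb Z}2^{j(1-2a)}\int_{\R^3}\|h(v,2^j\,\cdot)\|^2_{H^s(1,4)}\,\md v .
\]
For integer $s$, this norm is equivalent to $\sum_{l\le s}\|I^{l-a}\partial_I^lh\|_{L^2}$.

\subsection{Previous results on well-posedness and moments}
We use the following theorem of Alonso, \v{C}oli\'c and Gamba, which extends \cite{GP}.

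\begin{theorem}[Theorems 6.2 and 7.2 in \cite{ACG}; Theorems 3.6 and 3.8 in \cite{ACr}]\label{Th known}
Assume \eqref{hyp}. Let $f_0\ge0$ have positive mass and belong to $L^1_{k_0}$ for some $k_0>2$. Then \eqref{BE} has a unique non-negative solution in $C([0,\infty),L^1_2)\cap C^1((0,\infty),L^1_2)$ with a finite moment of order greater than two. It conserves mass, momentum and energy, and $\sup_{t\ge t_0}\|f(t)\|_{L^1_k}<\infty$ for all $k$ and $t_0>0$. One can take $t_0=0$ if $f_0\in L^1_k$.
\end{theorem}

The word \emph{solution} always refers to this theorem.

\section{Presentation of the main results}

The smoothing effect of the monatomic gain operator was discovered by Lions \cite{L}; see also \cite{W,BD,MV}. In the polyatomic case, Theorem 4 of \cite{AC} gives one velocity derivative for $b\in L^2$, and one internal energy derivative for $b\in L^1$ and $\alpha>0$. Our first result improves both orders.

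\begin{theorem}[Main result I: Smoothing by the gain operator]\label{Th I}
Let $\g\in[0,2]$ and $f,g\in L^1_\g\cap L^2_k$.

\noindent 1. (Velocity.) Let $\alpha>-\frac12$, $1\le p\le2$, $0\le s\le\frac52-\frac2p$ and $k>\g+\frac52-s$. Then
\begin{equation}\label{smooth v}
\|Q^+(f,g)\|_{\dot H^s_v}\le C\|b\|_{L^p}\|f\|_{L^2_k}\|g\|_{L^2_k}.
\end{equation}
The estimate is false for every $k$ if $s>\frac52-\frac2p$, or if $\alpha\le-\frac12$.

\noindent 2. (Internal energy.) Let $\alpha>-1$, $a<\min\{\alpha+\frac12,\frac\g2+\frac54\}$ and $k>\g+\frac52-2a$. Then
\begin{equation}\label{smooth I}
\|Q^+(f,g)\|_{\mathcal K_a^{\alpha+3/2}}\le C\|b\|_{L^1}\|f\|_{L^2_k}\|g\|_{L^2_k}.
\end{equation}
The constants $C$ do not depend on $b$, $f$ or $g$.
\end{theorem}

Thus $b\in L^2$ gives $3/2$ velocity derivatives, $b\in L^{4/3}$ gives one, and $b\in L^1$ still gives one half. The last estimate has no monatomic analogue, as a grazing limit shows. The velocity estimate of \cite{AC} is stated for $\alpha>-1$; Part 1 shows that it requires $\alpha>-\frac12$. Part 2 with $a=1-\delta$ contains the bound of \cite{AC} on $I^\delta\partial_IQ^+$. We do not know whether the order $\alpha+\frac32$ is optimal.

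Theorem 5 of \cite{AC} propagates first derivatives in $L^2$ for $\alpha>0$. Higher regularity in $I$ is ruled out there, on the ground that $\partial_I$ has no Leibniz formula. The field $X_4$ does have one, and this yields all derivatives, with the weights in \eqref{Salpha}.

\begin{theorem}[Main result II: Propagation of regularity of all orders]\label{Th II}
Assume \eqref{hyp}, and let $f$ be a solution.

\noindent 1. If $f_0\in W^N_k\cap L^1_{k+2N+6}$, with $k\ge0$, then $\sup_{t\ge0}\|f(t)\|_{W^N_k}<\infty$.

\noindent 2. If $f_0\in\cS_\alpha$, then $f(t)$ satisfies \eqref{Salpha} uniformly in $t\ge0$.
\end{theorem}

The decomposition theorem of \cite{AC} (Theorem 6 there) assumes $\alpha>0$, $b\in L^2$ and $f_0\in L^2$. It bounds the first derivatives of the smooth part in $L^2$, and its rate is an a priori lower bound on the collision frequency. The next theorem is our principal result. Its rate is
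\[
\nu_\infty:=\inf_Z\nu[M]=\kappa\int_Z\big(\tfrac14|v-U|^2+I\big)^{\g/2}M\,\md z,
\]
with $\kappa$ as in \eqref{nu}.

\begin{theorem}[Main result III: Optimal decomposition theorem]\label{Th III}
Assume \eqref{hyp}. Every solution can be written as $f=f_S+f_R$ for $t\ge0$, with $f_S\ge0$ and $f_R\ge0$, in such a way that:

\noindent (a) $f_S(t)\in\cS_\alpha$, and the bounds \eqref{Salpha} are uniform in $t\ge0$;

\noindent (b) for every $\lambda<\nu_\infty$ and $k\ge0$, one has $\|f_R(t)\|_{L^1_k}\le C_{\lambda,k}\,e^{-\lambda t}$ for $t\ge1$.

\noindent The threshold $\nu_\infty$ is optimal. For every Maxwellian $M$ there is a solution $f$ with equilibrium $M$ such that
\begin{equation}\label{optimal}
\liminf_{t\to\infty}\ t^{-1}\log\|f(t)-g(t)\|_{L^1}\ge-\nu_\infty
\end{equation}
for every $g(t,z)$ that is bounded on compact subsets of $Z$, uniformly in time.
\end{theorem}

One decomposition serves for all orders and all rates. As in \cite{MV}, the remainder is measured in $L^1_k$, whereas the first-order splitting of \cite{AC} has a pointwise bound. Our proof uses compactness in time, so its constants depend on the solution and are not explicit.

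Splitting the gain operator into a regular and a small part is the strategy of \cite{MV,AGT}. Iterating it to treat data outside $L^2$ goes back to Abrahamsson \cite{Ab} and Lu and Mouhot \cite{LM}. We add the dilation field $X_4$, and a fixed point argument that preserves positivity even when $b$ has no smooth non-negative minorant other than zero.

Exponential relaxation is known for the polyatomic equation on the torus, near equilibrium \cite{DL} and for bounded data of small relative entropy \cite{KS}. Compactness properties of the linearized operator $\cL h=Q(h,M)+Q(M,h)$ are studied in \cite{Be,BST}. In the homogeneous case we obtain relaxation for all solutions.

\begin{theorem}[Main result IV: Convergence to equilibrium]\label{Th IV}
Assume \eqref{hyp}. Then $\cL$ has a spectral gap $\lambda_1>0$ in $L^2(M^{-1}\md z)$. Every solution satisfies
\[
\|f(t)-M\|_{L^1_k}\le C_{\lambda,k}\,e^{-\lambda t}\qquad\text{for all } t\ge1,\ k\ge0,\ \lambda<\min\{\lambda_1,\nu_\infty\}.
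\]
\end{theorem}

\section{The collision operator and its kernel form}\label{Sec model}

\subsection{Collisions and the collision operator}
For a pair of states $(z,z_*)$, put
\[
u=v-v_*,\qquad \hat u=u/|u|,\qquad V=\tfrac12(v+v_*),\qquad E=\tfrac14|u|^2+I+I_* .
\]
The outcome of a collision is parametrized by $\sigma\in\bS$ and $r,R\in[0,1]$:
\[
z'=\big(V+\sqrt{RE}\,\sigma,\ r(1-R)E\big),\qquad z'_*=\big(V-\sqrt{RE}\,\sigma,\ (1-r)(1-R)E\big).
\]
Let $\md\pi=b(\hat u\cdot\sigma)\,r^\alpha(1-r)^\alpha(1-R)^{2\alpha+1}\sqrt R\,\md\sigma\,\md r\,\md R$. The operator of \cite{AC} is $Q(f,g)=Q^+(f,g)-f\nu[g]$, where
\begin{gather}
\int Q^+(f,g)\,\psi\,\md z=\int f(z)g(z_*)\,\psi(z')\,E^{\g/2}\,\md\pi\,\md z\,\md z_*,\notag\\
\nu[g](z)=\kappa\int g(z_*)E^{\g/2}\,\md z_*,\qquad \kappa=\int\md\pi .\label{nu}
\end{gather}
In \cite{AC} the kernel $b$ is supported in $[0,1]$; we do not need this. The measure $\md\Pi=(II_*)^\alpha E^{\g/2}\md\pi\,\md z\,\md z_*$ is invariant under the exchange of the two molecules and under the pre-post transformation \cite{BDLP}. With $g=I^\alpha G$ and $\Delta\psi=\psi'+\psi'_*-\psi-\psi_*$, this gives
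\begin{equation}\label{sym}
\int Q(g,g)\,\psi\,\md z=-\frac14\int(G'G'_*-GG_*)\,\Delta\psi\,\md\Pi .
\end{equation}
In Section \ref{Sec IV} we use the averaging lemma (Lemma IV.3 in \cite{GP}, Lemma 3.2 in \cite{ACr}): there are constants $\mathcal C_q$, tending to $0$ as $q\to\infty$, such that
\begin{equation}\label{Povzner}
\int\big(\br{z'}^q+\br{z'_*}^q\big)\md\pi\le\mathcal C_q\big(\br z^2+\br{z_*}^2\big)^{q/2}.
\end{equation}

\subsection{Kernel form}
A parameter-free form of the operator is used for the linearized problem in \cite{Be}. We need the following version. The substitution $w=\sqrt R\,\sigma$, $J=r(1-R)$ gives $z'=(V+\sqrt E\,w,EJ)$ and $\md\pi=P_{\hat u}(w,J)\,\md w\,\md J$, where
\[
P_\omega(w,J)=b(\omega\cdot\hat w)\,\phi(|w|,J),\qquad \phi(\rho,J)=2J^\alpha(1-\rho^2-J)^\alpha\,\one_{\{J>0,\ \rho^2+J<1\}}.
\]
A \emph{profile} is an integrable function $\varphi(w,J)$, supported in $\{J\ge0,\ |w|^2+J\le1\}$ and invariant under rotations of $w$ about $e$. We write $\varphi_\omega$ for its rotated copy with axis $\omega$. Thus $P=P_e$ is a profile. For a function $\Phi$ on $(0,\infty)$, define
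\begin{align}
\cG[\varphi,\Phi](f,g)(v,I)&=\iint f(z_1)g(z_2)\,\frac{\Phi(E)}{E^{5/2}}\,\varphi_{\hat u}\Big(\frac{v-V}{\sqrt E},\frac IE\Big)\md z_1\md z_2,\label{G}\\
\mathcal N[\Phi](f,g)(z)&=f(z)\int g(z_*)\Phi(E)\,\md z_* .\notag
\end{align}
In \eqref{G}, the quantities $u,V,E$ are those of the pair $(z_1,z_2)$. Then $Q^+=\cG[P,E^{\g/2}]$, that is,
\begin{equation}\label{kernel}
Q^+(f,g)=2I^\alpha\iint_{E>I+|v-V|^2} f(z_1)g(z_2)\,E^{\frac\g2-2\alpha-\frac52}\,b\Big(\hat u\cdot\frac{v-V}{|v-V|}\Big)\big(E-I-|v-V|^2\big)^\alpha\md z_1\md z_2 .
\end{equation}
On the support of the integrand in \eqref{G},
\begin{equation}\label{weights}
\max\{\br z^2,1+E\}\le1+|V|^2+E=\br{z_1}^2+\br{z_2}^2-1\le\br{z_1}^2\br{z_2}^2 .
\end{equation}
We often use the variables $V$ and $y=(u,I_1,I_2)$, for which $\md z_1\md z_2=\md V\md y$. The image of $\md y$ under $y\mapsto(E,\hat u)$ is a constant multiple of $E^{5/2}\md E\,\md\hat u$.

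\subsection{Collision frequency}

\begin{lemma}\label{Lem nu}
For every solution there is $c_0>0$ such that $\nu[f(t)](z)\ge c_0\br z^\g$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By the conservation laws,
\[
\int f_*E\,\md z_*=\|f_0\|_{L^1}\big(\tfrac14|v-U|^2+I\big)+\int f_*\big(\tfrac14|v_*-U|^2+I_*\big)\md z_*\ge c\br z^2,
\]
because the last integral is at least half of the conserved quantity $\int f(\frac12|v-U|^2+I)\,\md z>0$. Theorem \ref{Th known} gives $\int f_*E^{k_0/2}\md z_*\le C\br z^{k_0}$. Now apply H\"older's inequality with $2=\theta\g+(1-\theta)k_0$.
\end{proof}

\section{Leibniz formulas}

A \emph{symbol} is a smooth function $\Phi$ on $(0,\infty)$ with $|(E\partial_E)^j\Phi|\le C_j(1+E)^{\g/2}$ for all $j$.

\begin{lemma}\label{Lem Leibniz}
Let $\cO[\Phi]$ denote either $\mathcal N[\Phi]$ or $\cG[\varphi,\Phi]$ with $\|\varphi\|_{L^1}\le1$. If $|\Phi|\le(1+E)^{\g/2}$, then
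\begin{equation}\label{L1}
\|\cO[\Phi](f,g)\|_{L^1_k}\le C_k\big(\|f\|_{L^1_{k+\g}}\|g\|_{L^1}+\|f\|_{L^1}\|g\|_{L^1_{k+\g}}\big).
\end{equation}
If $\Phi$ is a symbol and $f,g\in W^1_\g$, then
\begin{equation}\label{Leibniz}
X_i\,\cO[\Phi](f,g)=\cO[\Phi](X_if,g)+\cO[\Phi](f,X_ig)+\one_{\{i=4\}}\,\cO[5\Phi+2E\Phi'](f,g).
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{L1} follows from \eqref{weights}. Both operators commute with translations in $v$. With $h^\lambda(v,I)=h(\lambda v,\lambda^2I)$, a change of variables also gives
\begin{equation}\label{scaling}
\big(\cO[\Phi](f,g)\big)^\lambda=\lambda^5\,\cO[\Phi(\lambda^2\,\cdot)](f^\lambda,g^\lambda).
\end{equation}
Translations and dilations are the flows of the $X_i$. They preserve $Z$ and act as strongly continuous groups on $L^1_k$, so the orbit of $h\in W^1_k$ is differentiable in $L^1_k$. By \eqref{L1}, we may differentiate the two covariance relations at the identity, which gives \eqref{Leibniz}.
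\end{proof}

The same argument gives $X_i\nu[h]=\nu[X_ih]+\one_{\{i=4\}}(5+\g)\nu[h]$. Hence
\begin{equation}\label{Xnu}
|X^\beta\nu[h]|\le C\|h\|_{W^{|\beta|}_\g}\br z^\g .
\end{equation}
When $h$ is not smooth, we regularize the frequency instead. For $0<\eps\le1$, let
\[
\nu_\eps[h](z)=\kappa\int h(z_*)(E+\eps)^{\g/2}\md z_* .
\]
Any product of the fields $X_i$ and $\partial_I$, applied to $E$, gives a polynomial of degree at most two in $(u,v_*)$ plus a multiple of $I$. This is bounded by $C_\eps(E+\eps)\br{z_*}^2$. By the chain rule,
\begin{equation}\label{Xnueps}
|X^\beta\nu_\eps[h]|\le C_{\eps,\beta}\|h\|_{L^1_{2|\beta|+\g}}\br z^\g ,
\end{equation}
and this remains true when $\partial_I$ is allowed among the fields. Finally, suppose that $\mu(t,z)\ge c\br z^\g$ and $|X^\beta\mu|\le C\br z^\g$ for $|\beta|\le N$. The chain rule then gives
\begin{equation}\label{Xexp}
\big|X^\beta e^{-\int_s^t\mu}\big|\le C'e^{-\frac c2(t-s)\br z^\g},\qquad|\beta|\le N,\ s\le t .
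\end{equation}

\section{Smoothing properties of the gain operator: Proof of Theorem \ref{Th I}}

For $\lambda\in2^{\mathbb Z}$, let
\[
F_\lambda(V,y)=f(V+\tfrac u2,I_1)\,g(V-\tfrac u2,I_2)\,\one_{\{\lambda^2\le E<4\lambda^2\}} .
\]
By \eqref{weights},
\begin{equation}\label{Flambda}
\|F_\lambda\|_{L^2}\le\min\{1,\lambda^{-k}\}\|f\|_{L^2_k}\|g\|_{L^2_k}.
\end{equation}
We denote by $\cG_\lambda$ and $Q^+_\lambda$ the contributions of $F_\lambda$ to \eqref{G} and \eqref{kernel}.

\subsection{The velocity variable}
As in Bouchut and Desvillettes \cite{BD}, we combine the Fourier transform with the Cauchy--Schwarz inequality. The additional gain comes from the average over $E$. In this subsection a hat on a function denotes its Fourier transform in the first variable.

\begin{lemma}\label{Lem Fourier}
Let $0\le s\le\frac32$, $k>\g+\frac52-s$ and $|\Phi|\le E^{\g/2}$. Suppose that
\[
\|\hat\varphi\|_{L^2(\{|\eta|\le L\}\times(0,1))}\le\Lambda L^{\frac32-s}\qquad\text{for all }L>0 .
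\]
Then $\|\cG[\varphi,\Phi](f,g)\|_{\dot H^s_v}\le C\Lambda\|f\|_{L^2_k}\|g\|_{L^2_k}$.
\end{lemma}

\begin{proof}
We have $\hat\cG_\lambda(\xi,I)=\int\hat F_\lambda(\xi,y)\,\Phi(E)E^{-1}\hat\varphi_{\hat u}(\sqrt E\,\xi,I/E)\,\md y$. The Cauchy--Schwarz inequality in $y$ gives
\[
\int|\hat\cG_\lambda(\xi,I)|^2\md I\le C\|\hat F_\lambda(\xi,\cdot)\|_{L^2}^2\int_{\lambda^2}^{4\lambda^2}\!\!\int_{\bS}\int_0^1E^{\g+\frac32}|\hat\varphi_{\omega}(\sqrt E\,\xi,J)|^2\,\md J\,\md\omega\,\md E .
\]
By axial symmetry, $\hat\varphi_\omega(\sqrt E\,\xi,J)$ can be replaced in this integral by $\hat\varphi(\eta,J)$, with $\eta=\sqrt E\,|\xi|\,\omega$. Since $\md\eta=\frac12|\xi|^3E^{1/2}\md E\,\md\omega$, the triple integral is at most
\[
C\lambda^{2\g+2}|\xi|^{-3}\Lambda^2(2\lambda|\xi|)^{3-2s}.
\]
Thus $\|\cG_\lambda\|_{\dot H^s_v}\le C\Lambda\lambda^{\g+\frac52-s}\|F_\lambda\|_{L^2}$. Sum over $\lambda$ using \eqref{Flambda}.
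\end{proof}

\begin{proof}[Proof of Theorem \ref{Th I}, Part 1]
We have $\int\phi^2\md J=C(1-\rho^2)^{4\alpha+1}$, so $\phi\in L^2(\md\rho\,\md J)$ when $\alpha>-\frac12$. Write
\[
\hat P(\eta,J)=\int_{\bS}b(e\cdot\sigma)\,\psi(\eta\cdot\sigma,J)\,\md\sigma,\qquad\psi(x,J)=\int_0^1\rho^2\phi(\rho,J)e^{-ix\rho}\md\rho .
\]
Let $n_L$ be the norm of $\hat P$ in $L^2(\{|\eta|\le L\}\times(0,1))$. Three bounds are available.
\begin{itemize}
\item Plancherel's identity in $\R^3$ gives $n_L\le C\|b\|_{L^2}$.
\item For fixed $\sigma$, Plancherel's identity in $\R$ gives $\iint_{|\eta|\le L}|\psi(\eta\cdot\sigma,J)|^2\md\eta\,\md J\le CL^2$. By Minkowski's inequality, $n_L\le CL\|b\|_{L^1}$.
\item Since $\sup_x|\psi(x,\cdot)|\in L^2(0,1)$, we have $n_L\le CL^{3/2}\|b\|_{L^1}$.
\end{itemize}
The Riesz--Thorin theorem and the first two bounds give $n_L\le CL^{\frac2p-1}\|b\|_{L^p}$. With the third, $n_L\le CL^{\frac32-s}\|b\|_{L^p}$ for $0\le s\le\frac52-\frac2p$. Lemma \ref{Lem Fourier} now proves \eqref{smooth v}.

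To prove sharpness, take $L$ large and $b=L^2\one_{[\cos(1/L),1]}$, so that $\|b\|_{L^p}\sim L^{2-2/p}$. Let $f$ and $g$ be the indicator functions of the boxes
\[
\{|v\cdot e_1|\le1/L,\ |v\cdot e_2|\le1,\ 2\le\pm v\cdot e_3\le3,\ 1\le I\le2\},
\]
with one sign for each, where $(e_i)$ is the standard basis. The right side of \eqref{smooth v} is $O(L^{1-2/p})$. Every collision that occurs has $|\sigma\cdot e_1|\le2/L$. Hence $Q^+(f,g)$ is supported in a fixed bounded set, within the slab $|v\cdot e_1|\le C/L$. Its integral is at least $cL^{-2}$, so its $L^2$ norm is at least $cL^{-3/2}$. By the support condition, the frequencies $|\xi\cdot e_1|\le cL$ carry at most half of this norm when $c$ is small. Therefore $\|Q^+(f,g)\|_{\dot H^s_v}\ge cL^{s-3/2}$, which forces $s\le\frac52-\frac2p$.

Finally, $Q^+(M,M)=M\nu[M]=I^\alpha m(v,I)$, where $m(\cdot,I)$ has a non-zero limit in $L^2(\R^3)$ as $I\to0$. So this function is not in $\dot H^s_v$ when $\alpha\le-\frac12$.
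\end{proof}

\subsection{The internal energy variable}

\begin{proof}[Proof of Theorem \ref{Th I}, Part 2]
Put $s=\alpha+\frac32>\frac12$, and consider first $\lambda=1$. Let $\Gamma(V,E,\omega)$ be the density of the image of $2E^{\frac\g2-2\alpha-\frac52}F_1\,\md V\md y$ under $(V,y)\mapsto(V,E,\hat u)$. The Cauchy--Schwarz inequality gives $\|\Gamma\|_{L^2}\le C\|F_1\|_{L^2}$. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,4]$. By \eqref{kernel}, $Q_1^+=I^\alpha W$ on $Z$, where $W$ is defined for all $I\in\R$ by
\[
W(v,I)=\iint_{\bS\times\bS}b(\omega\cdot\sigma)\int_0^\infty\!\!\int_0^\infty\Gamma(v-\rho\sigma,I+\tau+\rho^2,\omega)\,\tau^\alpha\chi(\tau)\,\rho^2\chi(\rho)\,\md\tau\,\md\rho\,\md\sigma\,\md\omega .
\]
For fixed $(\omega,\sigma)$, the inner double integral is a convolution in $(v,I)$. Its multiplier is
\[
\int_0^\infty\tau^\alpha\chi(\tau)e^{i\zeta\tau}\md\tau\ \int_0^\infty\rho^2\chi(\rho)e^{i\zeta\rho^2-i\rho\,\sigma\cdot\xi}\md\rho .
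\]
The first factor is $O((1+|\zeta|)^{-\alpha-1})$. By van der Corput's lemma, the second is $O((1+|\zeta|)^{-1/2})$, uniformly in $\xi$ and $\sigma$. Minkowski's inequality therefore yields
\[
\|W\|_{L^2(\R^3;H^s(\R))}\le C\|b\|_{L^1}\|F_1\|_{L^2}.
\]

For $j\le1$ and $h\in H^s(\R)$, we have $\|h(2^j\cdot)\|_{H^s(1,4)}\le C\|h\|_{H^s(\R)}$. Indeed, after rescaling, the part of $h$ with frequencies $|\zeta|\le2^{-j}$ has all its derivatives bounded by $\|\hat h\|_{L^1}\le C\|h\|_{H^s}$. The other part has norm at most $C2^{j(s-1/2)}\|h\|_{H^s}$. Since $W=0$ for $I\ge4$, and $a<\alpha+\frac12$,
\[
\|Q_1^+\|^2_{\mathcal K^s_a}\le C\sum_{j\le1}2^{j(1-2a+2\alpha)}\|W\|^2_{L^2(\R^3;H^s(\R))}\le C\|b\|^2_{L^1}\|F_1\|_{L^2}^2 .
\]
For $\lambda\in2^{\mathbb Z}$ we have $\|h^\lambda\|_{\mathcal K^s_a}=\lambda^{2a-5/2}\|h\|_{\mathcal K^s_a}$. Hence \eqref{scaling} gives
\[
\|Q^+_\lambda\|_{\mathcal K^s_a}\le C\|b\|_{L^1}\lambda^{\g+\frac52-2a}\|F_\lambda\|_{L^2}.
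\]
Summing over $\lambda$ with \eqref{Flambda} proves \eqref{smooth I}.
\end{proof}

\subsection{Pointwise bounds}
Define $\theta_1=\min\{\alpha,0\}$ and $\theta_{i+1}=\min\{\alpha,\theta_i+\frac12\}$. Fix $m$ with $\theta_m=\alpha$, and put $\ell=2|\alpha|+9$. Note that $C^N_{\theta_i,\ell}\subset W^N_\g$.

\begin{lemma}\label{Lem pointwise}
For all $N$, $k\ge0$ and $i\ge1$, the following bilinear maps are bounded:
\[
Q^+:W^{N+3}_{k+\ell}\times W^{N+3}_{k+\ell}\to C^N_{\theta_1,k},\qquad Q^+:C^N_{\theta_i,k+\ell}\times C^N_{\theta_i,k+\ell}\to C^N_{\theta_{i+1},k}.
\]
\end{lemma}

\begin{proof}
By \eqref{Leibniz} we may take $N=0$. Let $\bar f(I)=\operatorname{ess\,sup}_v\br z^{k+6}|f(v,I)|$, and define $\bar g$ likewise. In \eqref{kernel}, the bound \eqref{weights} gives
\[
\br z^k|f(z_1)g(z_2)|\le\bar f(I_1)\bar g(I_2)(1+E)^{-3}.
\]
Integration in $V$ at fixed $y$ then produces the factor $C\|b\|_{L^1}(E-I)_+^{\alpha+3/2}$. Let $-1<\theta\le\alpha$ and $\theta_+=\max\{\theta,0\}$. Since $I^{\alpha-\theta}\le E^{\alpha-\theta}$ when $I<E$,
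\[
\br z^k|Q^+(f,g)|\le CI^\theta\int\bar f(I_1)\bar g(I_2)\frac{E^{\frac\g2-\theta-1}}{(1+E)^3}\,\md y\le CI^\theta\int I_1^{-\theta_+}\bar f\,\md I_1\int\bar g\,\md I_2 .
\]
In the last step we used $E^{\frac\g2-\theta}\le I_1^{-\theta_+}(1+E)^2$ and $\int E^{-1}(1+E)^{-1}\md u\le C$. The first assertion follows with $\theta=\theta_1$, since $W^{3,1}(\R^3)\subset L^\infty(\R^3)$. The second follows with $\theta=\theta_{i+1}$.
\end{proof}

\section{Application to the Boltzmann equation: Proof of Theorem \ref{Th II}}

\subsection{A splitting of the Duhamel formula}\label{Sec split}
Fix a solution $f$, an integer $N$, and numbers $k,t_0,\lambda\ge0$ and $c>0$ such that
\begin{equation}\label{setting}
\sup_{t\ge t_0}\|f(t)\|_{L^1_{k+2N+6}}<\infty,\qquad\nu[f(t)]\ge\lambda+c\br z^\g\quad\text{for }t\ge t_0 .
\end{equation}
For functions on $[t_0,\infty)\times Z$, define
\[
\|h\|_Y=\sup_{t\ge t_0}\Big(\|h(t)\|_{L^1_k}+\int_t^{t+1}\|h(s)\|_{L^1_{k+\g}}\md s\Big),\qquad\|h\|_{Y_\lambda}=\|e^{\lambda t}h\|_Y .
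\]
Let $Y^N$ be the Banach space with the norm $\|h\|_{N,\delta}=\sum_{|\beta|\le N}\delta^{|\beta|}\|X^\beta h\|_Y$, where $0<\delta\le1$.

Let $0<\eps\le1$, and let $\varphi$ be a profile with $\|P-\varphi\|_{L^1}\le\eps$. Choose a symbol $\Phi$ with $0\le\Phi\le E^{\g/2}$, vanishing for $E\le\eps/2$ and equal to $E^{\g/2}$ for $E\ge\eps$. Set
\[
A=\cG[\varphi,\Phi],\qquad B=\cG[P-\varphi,E^{\g/2}]+\cG[\varphi,E^{\g/2}-\Phi]+\kappa\,\mathcal N[(E+\eps)^{\g/2}-E^{\g/2}].
\]
The last term adds collisions that change nothing, like the null collisions of Monte Carlo methods. With $\mu=\nu_\eps[f]\ge\nu[f]$, equation \eqref{BE} becomes $\partial_tf+\mu f=A(f,f)+B(f,f)$. Hence
\begin{equation}\label{Duhamel}
f=f^0+\cA(f,f)+\cB(f,f),\qquad f^0(t)=e^{-\int_{t_0}^t\mu}f(t_0),
\end{equation}
where $\cA(g,h)(t)=\int_{t_0}^te^{-\int_s^t\mu}A(g(s),h(s))\,\md s$, and $\cB$ is defined likewise from $B$.

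\begin{lemma}\label{Lem bilinear}
There is a constant $C_0$, independent of $\eps$, $\varphi$ and $\Phi$, such that $\cA$ has norm at most $C_0$, and $\cB$ has norm at most $C_0\eps^{\g/2}$, as bilinear maps
\[
Y\times Y\to Y,\qquad Y_\lambda\times Y\to Y_\lambda,\qquad Y\times Y_\lambda\to Y_\lambda .
\]
The same bounds hold for $Y^N\times Y^N\to Y^N$, provided that $\delta$ is small enough, depending on $\eps$, $\varphi$ and $\Phi$.
\end{lemma}

\begin{proof}
Suppose that $|h(t)|\le\int_{t_0}^te^{-c'(t-s)\br z^\g}|q(s)|\,\md s$ with $c'>0$. Then
\[
\|h(t)\|_{L^1_k}\le\int_{t_0}^te^{-c'(t-s)}\|q(s)\|_{L^1_k}\md s,\qquad
\int_t^{t+1}\|h\|_{L^1_{k+\g}}\le\frac1{c'}\int_{t_0}^{t+1}e^{-c'(t-s)_+}\|q(s)\|_{L^1_k}\md s ,
\]
where the second bound uses Fubini's theorem. Therefore
\begin{equation}\label{maxreg}
\|h\|_Y\le C\sup_{t\ge t_0}\int_t^{t+1}\|q(s)\|_{L^1_k}\md s .
\end{equation}
By \eqref{L1}, the supremum is at most $C\|g_1\|_Y\|g_2\|_Y$ for $q=A(g_1,g_2)$. For $q=B(g_1,g_2)$ it is at most $C\eps^{\g/2}\|g_1\|_Y\|g_2\|_Y$, because each of the three terms of $B$ has a profile or a symbol of size $O(\eps^{\g/2})$. This proves the bounds in $Y$. Replacing $\mu$ by $\mu-\lambda\ge c\br z^\g$ proves those in $Y_\lambda$.

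Now expand $X^\beta\cB(g_1,g_2)$ by \eqref{Leibniz} and the product rule. There are $2^{|\beta|}$ terms of the form $\cB(X^{\beta_1}g_1,X^{\beta_2}g_2)$ with $|\beta_1|+|\beta_2|=|\beta|$. In every other term, some derivative falls on a symbol or on the exponential, so that $|\beta_1|+|\beta_2|<|\beta|$. By \eqref{Xnueps}, \eqref{Xexp} and \eqref{maxreg}, the $Y$ norm of such a term is at most $C_\eps\|X^{\beta_1}g_1\|_Y\|X^{\beta_2}g_2\|_Y$. Consequently
\[
\|\cB(g_1,g_2)\|_{N,\delta}\le(C\eps^{\g/2}+C_\eps\delta)\|g_1\|_{N,\delta}\|g_2\|_{N,\delta}.
\]
For $\cA$, the same argument gives the factor $C+C_\eps\delta$.
\end{proof}

\subsection{Propagation of regularity}

\begin{proof}[Proof of Theorem \ref{Th II}]
For Part 1, Theorem \ref{Th known} and Lemma \ref{Lem nu} give \eqref{setting} with $t_0=\lambda=0$. Let $R_0=\|f\|_Y+C_0\|f\|_Y^2+2$. Choose $\eps$ with $2C_0\eps^{\g/2}R_0^2\le1$, and choose $\varphi$ smooth and compactly supported.

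Differentiating the kernel in \eqref{G} and using \eqref{weights}, we find
\[
\br z^{k+6}|X^\beta A(f,f)|\le C_\eps\|f\|^2_{L^1_{k+2N+6}},\qquad|\beta|\le N .
\]
Since $\br z^{-6}$ is integrable, \eqref{Xexp} and \eqref{maxreg} give $\cA(f,f)\in Y^N$. Also $f^0\in Y^N$, by \eqref{Xexp}. The function $S=f^0+\cA(f,f)$ satisfies $\|S\|_Y\le R_0-2$, so $\|S\|_{N,\delta}\le R_0-1$ for small $\delta$.

By Lemma \ref{Lem bilinear}, the map $h\mapsto S+\cB(h,h)$ is a contraction of the ball of radius $R_0$, both in $Y^N$ and in $Y$. By \eqref{Duhamel}, its fixed point in $Y$ is $f$. Hence $f\in Y^N$.

For Part 2, we now know that $f$ is bounded in every $W^N_k$. Apply Lemma \ref{Lem pointwise}, \eqref{Xnu} and \eqref{Xexp} to
\begin{equation}\label{Duhamel0}
f(t)=e^{-\int_0^t\nu[f]}f_0+\int_0^te^{-\int_s^t\nu[f]}Q^+(f,f)(s)\,\md s .
\end{equation}
Successively for $i=1,\dots,m$, this shows that $f$ is bounded in $C^N_{\theta_i,k}$ for all $N$ and $k$.
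\end{proof}

\section{Proof of Theorem \ref{Th III} (Decomposition theorem)}

Fix a solution $f$, and let
\[
\nu_*=\liminf_{t\to\infty}\,\inf_Z\nu[f(t)]\ge c_0 .
\]
We call a measurable function $h(t,z)$ a \emph{minorant of rate $\lambda$} if
\[
0\le h\le f,\qquad\limsup_{t\to\infty}\ t^{-1}\log\|f(t)-h(t)\|_{L^1}\le-\lambda .
\]
All moments of $f$ are bounded for $t\ge1$. By H\"older's inequality, the second condition therefore holds in every $L^1_k$ as well. We must find a minorant of rate $\nu_\infty$ that is bounded in $\cS_\alpha$. Throughout, \emph{bounded} means bounded uniformly in $t\ge0$.

\subsection{Minorants of finite regularity}

\begin{proposition}\label{Prop finite}
For all $N$, $k$ and $0<\lambda<\nu_*$, there is a minorant of rate $\lambda$ that is bounded in $W^N_k$.
\end{proposition}

\begin{proof}
Choose $\lambda'\in(\lambda,\nu_*)$ and $t_0\ge1$ such that $\nu[f(t)]\ge\lambda'$ for $t\ge t_0$. A convex combination of this bound with Lemma \ref{Lem nu} gives \eqref{setting}. We use the splitting of Section \ref{Sec split}, with $\eps$ to be chosen and
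\[
\varphi(w,J)=\min\{b(e\cdot\hat w),L\}\,\tilde\phi(|w|,J).
\]
Here $L$ is large, $\tilde\phi$ is smooth with compact support in $\{\phi>0\}$, $0\le\tilde\phi\le\phi$, and $\|P-\varphi\|_{L^1}\le\eps$. Since $0\le\varphi\le P$, both $\cA$ and $\cB$ preserve non-negativity.

Put $\cQ=\cA+\cB$. Let $\cA^{(j)}$ and $\cQ^{(j)}$ denote the $j$-fold iterates of the quadratic maps $h\mapsto\cA(h,h)$ and $h\mapsto\cQ(h,h)$. Set $n=N+1$.

\emph{Step 1: The function $S=\cA^{(n)}(f)$ belongs to $Y^N$.} Let $H^j_\infty$ be the space of functions whose ordinary derivatives in $(v,I)$, up to order $j$, lie in $L^2_q$ for all $q$. For every $l\ge0$,
\[
\partial_I^lA=\cG[\partial_J^l\varphi,E^{-l}\Phi].
\]
This operator has a bounded kernel. By \eqref{weights}, it maps $L^1_q\times L^1_q$ into $L^\infty_q$ for all $q$. Its profile is in $L^2$, so Lemma \ref{Lem Fourier} shows that it also maps $H^0_\infty\times H^0_\infty$ into $\dot H_v^{3/2}$.

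A function $g\in H^0_\infty\cap\dot H^{3/2}_v$ has $\nabla_vg\in H^0_\infty$. To see this, take a smooth dyadic partition of unity $(\psi_i)$ in the variable $\br z$, and use
\[
\|\psi_ig\|_{H^1_v}\le C\|\psi_ig\|_{L^2}^{1/3}\|g\|_{H^{3/2}_v}^{2/3}.
\]
The remaining velocity derivatives can be moved onto the arguments by \eqref{Leibniz}. Thus $A$ maps $H^j_\infty\times H^j_\infty$ boundedly into $H_\infty^{j+1}$.

By \eqref{Xnueps} and \eqref{Xexp}, with $\partial_I$ among the fields, the time integration in $\cA$ preserves boundedness in $H^j_\infty$. Hence $\cA^{(1)}(f)$ is bounded in $H^0_\infty$, and by induction $S$ is bounded in $H^N_\infty$. In particular $S\in Y^N$.

\emph{Step 2: The iterated Duhamel formula.} Let $\varrho_j=f-\cQ^{(j)}(f)$. By \eqref{Duhamel}, $\varrho_1=f^0$ and
\[
\varrho_{j+1}=f^0+\cQ(\varrho_j,f)+\cQ(\cQ^{(j)}(f),\varrho_j).
\]
Since $0\le f^0\in Y_\lambda$, induction and Lemma \ref{Lem bilinear} give $0\le\varrho_j\in Y_\lambda$. With $\cR=\cQ^{(n)}-\cA^{(n)}$, we obtain
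\begin{equation}\label{iterated}
f=S+\cR(f)+\varrho_n .
\end{equation}
Expanding $\cQ=\cA+\cB$ shows that $\cR(h)=\mathbf R(h,\dots,h)$, where $\mathbf R$ is a $2^n$-linear map that preserves non-negativity. It is a finite sum of compositions of $\cA$ and $\cB$, and each composition contains at least one $\cB$.

By Lemma \ref{Lem bilinear}, $\mathbf R$ has norm at most $C_1\eps^{\g/2}$ on $Y$, and also on $Y^N$ for small $\delta$. The same bound holds into $Y_\lambda$ when one argument is in $Y_\lambda$ and the others are in $Y$. The constant $C_1$ does not depend on $\eps$. Let $R_0=\|f\|_Y+2$, and fix $\eps$ so that
\[
2^nC_1\eps^{\g/2}R_0^{2^n}\le1 .
\]

\emph{Step 3: The fixed point.} By \eqref{iterated}, $0\le S\le f$. Step 1 therefore gives $\|S\|_{N,\delta}\le R_0-1$ for small $\delta$. On the ball of radius $R_0$ in $Y^N$, the map $\cR$ has Lipschitz constant at most $1/R_0\le\frac12$, and $\cR(0)=0$. So the sequence
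\[
h_0=0,\qquad h_{j+1}=S+\cR(h_j)
\]
converges in $Y^N$ to a solution of $h=S+\cR(h)$. Since $\cR$ is monotone on non-negative functions, \eqref{iterated} gives $0\le h_j\le f$ by induction. Hence $0\le h\le f$.

Subtracting the two equations gives $f-h=\varrho_n+\mathbf L(f-h)$, where
\[
\mathbf L=\sum_{i=1}^{2^n}\mathbf R(f,\dots,f,\,\cdot\,,h,\dots,h)
\]
and the free argument is in position $i$. This linear operator has norm at most $\frac12$ on both $Y$ and $Y_\lambda$. Thus $f-h=\sum_{j\ge0}\mathbf L^j\varrho_n$ in $Y$, and the series converges in $Y_\lambda$. Extending $h$ by zero for $t<t_0$ completes the proof.
\end{proof}

\subsection{Behaviour at zero internal energy}
For a minorant $h$, define
\[
\cT h(t)=\int_0^te^{-\int_s^t\tilde\mu}\,Q^+(h,h)(s)\,\md s,\qquad\tilde\mu=\nu[h]+\kappa\|f-h\|_{L^1_\g}\br z^\g .
\]

\begin{lemma}\label{Lem T}
If $h$ is a minorant of rate $\lambda\le\nu_*$, then so is $\cT^mh$. If in addition $h$ is bounded in $W^{N+3}_{k+m\ell}$, then $\cT^mh$ is bounded in $C^N_{\alpha,k}$.
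\end{lemma}

\begin{proof}
By \eqref{weights}, $0\le\tilde\mu-\nu[f]\le\kappa\|f-h\|_{L^1_\g}\br z^\g$. Comparison with \eqref{Duhamel0} gives $0\le\cT h\le f$. The difference $d=f-\cT h$ solves
\[
\partial_td+\nu[f]\,d=Q^+(f,f)-Q^+(h,h)+(\tilde\mu-\nu[f])\,\cT h .
\]
The right side has $L^1$ norm at most $C\|f-h\|_{L^1_\g}$. By the definition of $\nu_*$, it follows that $\cT h$ has rate $\lambda$.

If $h$ is bounded in $W^N_\g$, then \eqref{Xnu} shows that \eqref{Xexp} applies to $\tilde\mu$. Any uniform bound on $Q^+(h,h)$ in a space $C^N_{\theta,q}$ then passes to $\cT h$. By Lemma \ref{Lem pointwise} and induction, $\cT^ih$ is bounded in $C^N_{\theta_i,k+(m-i)\ell}$ for $i=1,\dots,m$.
\end{proof}

\subsection{Identification of the rate and positivity}

\begin{proposition}\label{Prop limit}
As $t\to\infty$, $f(t)\to M$ in every $L^1_k$, and $\nu_*=\nu_\infty$. Moreover, there is $t_*\ge1$ such that $f$ has a positive lower bound on $[t_*,\infty)\times K$ for every compact $K\subset Z$.
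\end{proposition}

\begin{proof}
Proposition \ref{Prop finite} and Lemma \ref{Lem T} provide a minorant $h$ of positive rate that is bounded in $C^1_{\alpha,q}$, with $q>4\alpha+10$. By the Arzel\`a--Ascoli theorem, the set $\{f(t):t\ge1\}$ is relatively compact in $L^1$, and hence in every $L^1_k$.

Let $\Omega$ be its compact set of limit points as $t\to\infty$. Each $g\in\Omega$ is continuous on $Z$ and satisfies $g\le CI^\alpha\br z^{-q}$, with a common constant. By dominated convergence, the entropy $\mathsf H(g)=\int g\log(I^{-\alpha}g)\,\md z$ is continuous on $\Omega$. Choose a maximizer, and a sequence $t_n\to\infty$ along which $f(t_n)$ converges to it.

The map $t\mapsto f(t)$ is Lipschitz on $[1,\infty)$ with values in each $L^1_k$. So a subsequence of $f(t_n+s)$ converges, locally uniformly in $s\in\R$, to a function $g(s)\in\Omega$ that solves the Boltzmann equation. By construction, $\mathsf H(g(-1))\le\mathsf H(g(0))$.

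Write $g=I^\alpha G$ and $g_\eps=g+\eps M=I^\alpha G_\eps$. For small $\eps$ we have $|\log G_\eps|\le C|\log\eps|\br z^2$, and $Q(g_\eps,g_\eps)-Q(g,g)=O(\eps)$ in $L^1_2$. Therefore
\[
\frac{\md}{\md s}\mathsf H(g_\eps)=\int Q(g_\eps,g_\eps)\log G_\eps\,\md z+O(\eps|\log\eps|).
\]
Use \eqref{sym}, the inequality $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$, and Fatou's lemma. They give
\[
\int_{-1}^0\int\big(\sqrt{G'G'_*}-\sqrt{GG_*}\big)^2\md\Pi\,\md s\le\mathsf H(g(-1))-\mathsf H(g(0))\le0 .
\]
By Lemma \ref{Lem invariants} and the conservation laws, $g(s)=M$ for almost every $s\in(-1,0)$. By continuity, $g(0)=M$. So every $g\in\Omega$ satisfies $\int g\log(g/M)\,\md z=\mathsf H(g)-\mathsf H(M)\le0$, which forces $g=M$. This proves the convergence.

Next, Lemma \ref{Lem nu} gives
\[
|\nu[f]-\nu[M]|\le\kappa\|f-M\|_{L^1_\g}\br z^\g=o(1)\,\nu[f].
\]
Hence $\nu_*=\inf\nu[M]$. The infimum is the value at $(U,0)$. Indeed, $\nu[M]$ increases with $I$, and the convolution of a centred Gaussian with a radially increasing function is smallest at the origin.

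It remains to prove positivity. By equicontinuity, $h(t)\to M$ locally uniformly. So $f$ has a positive lower bound near $(0,1)$ for all $t\ge t_*-1$, if $t_*$ is large.

Suppose that $f$ has a positive lower bound near $(0,I_0)$ for all $t\ge t'$. Let $K$ be a compact subset of $\{z\in Z:|v|^2+I<2I_0\}$, and let $z\in K$. In \eqref{kernel}, restrict $(V,u,I_1,I_2)$ to a small product of balls around $(0,0,I_0,I_0)$. All factors except $b$ are then bounded below, and the integral of $b$ over $\hat u$ is $\|b\|_{L^1}$. Thus $Q^+(f,f)\ge c_K>0$ on $K$ for $t\ge t'$.

By \eqref{Duhamel0}, $f$ has a positive lower bound on $K$ for $t\ge t'+\tau$, for any $\tau>0$. In particular, we can repeat the argument with $\frac32I_0$ in place of $I_0$. Taking $\tau=2^{-j}$ at the $j$-th step proves the claim.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{Th III}]
\emph{Step 1: Mollification from below.} Let $j\ge5$ and $\eta>0$, and let $h$ be a minorant bounded in $W^j_j$. We claim that there is a function $\tilde h$ on $[t_*,\infty)\times Z$, supported in a fixed compact subset of $Z$ and with all $z$-derivatives bounded, such that
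\begin{equation}\label{mollified}
0\le\tilde h\le f,\qquad\sup_{t\ge t_*}\|\tilde h(t)-h(t)\|_{W^{j-2}_j}\le\eta .
\end{equation}

Choose a smooth $\psi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put
\[
\chi_L=\psi(\br z^2/L)\,(1-\psi(LI)),\qquad\tilde h=(1-\eta')\,(\chi_Lh)*\zeta_\tau ,
\]
where $\zeta_\tau\ge0$ is a mollifier of radius $\tau$ on $\R^4$. Each $X^\beta\chi_L$ is bounded uniformly in $L\ge1$. Since $h\le f$ and the orbit of $f$ is relatively compact, $(1-\chi_L)h\to0$ in $L^1_j$ as $L\to\infty$, uniformly in $t\ge t_*$. By Lemma \ref{Lem interp}, this convergence holds in $W_j^{j-2}$. Fix $L$ large, and then $\eta'>0$ small.

On compact subsets of $Z$, the norm $W^j_j$ is equivalent to the usual $W^{j,1}$ norm. So the mollification error is $O(\tau)$ in $W_j^{j-2}$. Also $\chi_Lh$ is uniformly Lipschitz in $z$, because $j\ge5$. Hence $(\chi_Lh)*\zeta_\tau\le f+C\tau\one_K$ for a fixed compact $K\subset Z$. By the lower bound in Proposition \ref{Prop limit}, $\tilde h\le f$ when $\tau$ is small. This proves \eqref{mollified}.

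\emph{Step 2: One minorant for all orders and rates.} Let $0<\lambda_j<\nu_\infty$ increase strictly to $\nu_\infty$. For $j\ge5$, Propositions \ref{Prop finite} and \ref{Prop limit} give a minorant $h_j$ of rate $\lambda_j$ that is bounded in $W_j^j$. The difference $h_j-h_{j-1}$ is bounded in $W^{j-1}_{j-1}$, and tends to $0$ in $L^1_{j-1}$ as $t\to\infty$. By Lemma \ref{Lem interp}, we can choose times $t_*\le t_6<t_7<\cdots$ tending to infinity such that, for $t\ge t_j$,
\[
\|f-h_j\|_{L^1}\le e^{-\lambda_{j-1}t},\qquad\|h_j-h_{j-1}\|_{W^{j-2}_{j-2}}\le2^{-j}.
\]
Let $\tilde h_j$ be given by Step 1, with $\eta=e^{-\nu_\infty t_{j+1}}$. Define $h=0$ for $t<t_6$, and $h=\tilde h_j$ for $t_j\le t<t_{j+1}$. On this interval, $\|f-h\|_{L^1}\le2e^{-\lambda_{j-1}t}$. So $h$ is a minorant of rate $\nu_\infty$.

Fix $N$, and let $i=N+6$. For $t<t_i$, only finitely many $\tilde h_j$ occur, and each is bounded in $W^N_N$. For $t_j\le t<t_{j+1}$ with $j\ge i$,
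\[
\|h(t)\|_{W_N^N}\le1+\|h_i(t)\|_{W_N^N}+\sum_{l=i+1}^j2^{-l}.
\]
Thus $h$ is bounded in every $W^N_k$. By Lemma \ref{Lem T}, the functions $f_S=\cT^mh$ and $f_R=f-f_S$ satisfy (a) and (b).

\emph{Step 3: Optimality.} Let $\Psi(x)=|x|^{-4}|\log|x||^{-3}\one_{\{|x|<1/2\}}$ on $\R^4$. Its integral over the ball $\{|x|<\rho\}$ is a constant multiple of $|\log\rho|^{-2}$, for $\rho<\frac12$. With $z_j=(U,1/j)$, define on $Z$
\[
f_0=M_1+\eta\sum_{j\ge1}2^{-j}\Psi(z-z_j).
\]
For small $\eta>0$, the Maxwellian $M_1$ can be chosen so that $f_0$ has the mass, momentum and energy of $M$.

Let $\lambda>\nu_\infty$. By Proposition \ref{Prop limit}, for some $j$ we have $\nu[f(t)]\le\lambda$ on a small ball around $z_j$ for all large $t$. On that ball, \eqref{Duhamel0} gives $f(t)\ge ce^{-\lambda t}\Psi(z-z_j)$. For $|z-z_j|<e^{-\lambda t}$ and $t$ large, this lower bound exceeds $ce^{\lambda t}$, so $|g(t)|\le\frac12f(t)$ there. Consequently $\|f(t)-g(t)\|_{L^1}\ge c\,t^{-2}e^{-\lambda t}$ for large $t$. This proves \eqref{optimal}.
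\end{proof}

\section{Proof of Theorem \ref{Th IV} (Convergence to equilibrium)}\label{Sec IV}

We transfer a spectral gap from $\mathcal H=L^2(M^{-1}\md z)$ to weighted $L^1$ spaces, by the method of Mouhot \cite{M} and of Gualdani, Mischler and Mouhot \cite{GMM}.

\begin{proof}[Proof of Theorem \ref{Th IV}]
Write $\cL=K-\nu_M$, where $\nu_M=\nu[M]$ and
\[
Kh=Q^+(h,M)+Q^+(M,h)-M\nu[h].
\]
By \eqref{kernel}, $K$ has an integral kernel $\mathsf k(z,y)$ on $Z\times Z$. Linearizing \eqref{sym} gives, for bounded and compactly supported $\psi_1,\psi_2$,
\begin{equation}\label{form}
\int\cL(M\psi_1)\,\psi_2\,\md z=-\frac14\int\Delta\psi_1\,\Delta\psi_2\,\frac{MM_*}{(II_*)^\alpha}\,\md\Pi .
\end{equation}
In particular, $\mathsf k(z,y)/M(z)$ is symmetric. Let $K_n$ be the operator with kernel $\mathsf k\,\one_{\{|\mathsf k(z,y)|\le nM(z)\}}$. It is bounded from $L^1$ to $\mathcal H$, and it is symmetric and Hilbert--Schmidt on $\mathcal H$. Let $\mathsf k'$ be the kernel of $K'=K-K_n$.

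\emph{Step 1: Smallness of $K'$.} Fix $0<\eps<1$, and take $q\ge\max\{k,2\}$ so large that $\mathcal C_q\le\eps\kappa/2$. We claim that, for large $n$,
\begin{equation}\label{small}
\int|\mathsf k'(z,y)|\br z^q\,\md z\le\eps\,\nu_M(y)\br y^q\qquad\text{for all }y .
\end{equation}
By \eqref{Povzner}, with $E$ computed for the pair $(y,z_*)$,
\begin{align*}
\int|\mathsf k(z,y)|\br z^q\md z&\le\int M_*E^{\g/2}\Big(\mathcal C_q\big(\br y^2+\br{z_*}^2\big)^{q/2}+\kappa\br{z_*}^q\Big)\md z_*\\
&\le\Big(\frac{\mathcal C_q}{\kappa}+\frac{C}{\br y^{2}}\Big)\nu_M(y)\br y^q .
\end{align*}
This proves \eqref{small} for $\br y\ge L$, with $L$ independent of $n$.

Translations, rotations and dilations act continuously on the profile $P\in L^1$. By dominated convergence in $z_*$, the map $y\mapsto\mathsf k(\cdot,y)$ is therefore continuous from $\overline Z$ to $L^1_q$. We have $|\mathsf k'|\le2(|\mathsf k|-nM/2)_+$. By Dini's theorem, the $L^1_q$ norm of the right side tends to $0$ as $n\to\infty$, uniformly for $\br y\le L$. This completes the proof of \eqref{small}.

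\emph{Step 2: The gap in $\mathcal H$.} Use the symmetry of the kernel, \eqref{small}, and the inequality
\[
2|\psi(z)\psi(y)|\le\psi(y)^2\frac{\br z^q}{\br y^q}+\psi(z)^2\frac{\br y^q}{\br z^q}
\]
with $\psi=h/M$. They give $|(K'h,h)_{\mathcal H}|\le\eps(\nu_Mh,h)_{\mathcal H}$. So $\cL$ defines a self-adjoint operator with form domain $L^2(\nu_MM^{-1}\md z)$. The identity \eqref{form} extends to this domain by density, so $\cL\le0$. Moreover $\cL\le K_n-(1-\eps)\nu_\infty$, with $K_n$ compact. By the min-max principle, the essential spectrum lies in $(-\infty,-(1-\eps)\nu_\infty]$. Hence $\lambda_1>0$.

By \eqref{form} and Lemma \ref{Lem invariants}, the null space of $\cL$ is spanned by $M$, $vM$ and $(\frac12|v|^2+I)M$. The orthogonal projection $\mathsf P$ onto it extends boundedly to $L^1_q$.

\emph{Step 3: Decay in $L^1_q$.} Consider $\cL'=K'-\nu_M$ on $L^1_q$, with domain $L^1_{q+\g}$. By \eqref{small}, $\cL'+(1-\eps)\nu_\infty$ is dissipative, and $\cL'=-(1-K'\nu_M^{-1})\nu_M$ is invertible. The Lumer--Phillips theorem gives $\|e^{t\cL'}\|\le e^{-(1-\eps)\nu_\infty t}$.

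The bounded perturbation $\cL=\cL'+K_n$ therefore generates a semigroup on $L^1_q$. It extends the semigroup on $\mathcal H$, because $\mathcal H\subset L^1_{q+\g}$ and the generators agree. By density, it commutes with $\mathsf P$. Thus
\[
e^{t\cL}(1-\mathsf P)=(1-\mathsf P)e^{t\cL'}+\int_0^te^{(t-s)\cL}(1-\mathsf P)K_ne^{s\cL'}\md s .
\]
Since $K_n$ maps $L^1_q$ into $\mathcal H$, the left side has norm $O(e^{-\lambda't})$ on $L^1_q$, for every $\lambda'<\min\{\lambda_1,(1-\eps)\nu_\infty\}$.

\emph{Step 4: The nonlinear equation.} The function $h=f-M$ solves $\partial_th=\cL h+Q(h,h)$, with $\mathsf Ph=\mathsf PQ(h,h)=0$. By \eqref{L1} and Proposition \ref{Prop limit},
\[
\|Q(h,h)\|_{L^1_q}\le C\|h\|_{L^1_{q+\g}}\|h\|_{L^1_q}=o(1)\|h\|_{L^1_q}\qquad\text{as }t\to\infty .
\]
Duhamel's formula, started at a large time, and Gronwall's lemma give $\|h(t)\|_{L^1_q}=O(e^{-\lambda t})$ for every $\lambda<\lambda'$. Since $\eps$ is arbitrary, the theorem follows.
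\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{Lem interp}
A sequence that is bounded in $W_k^{N+1}$ and tends to $0$ in $L^1_k$ tends to $0$ in $W^N_k$.
\end{lemma}

\begin{proof}
Taylor's formula along the flow of $X_i$ gives, for $0<\tau\le1$,
\[
\|X_ih\|_{L^1_k}\le C\big(\tau^{-1}\|h\|_{L^1_k}+\tau\|X_i^2h\|_{L^1_k}\big).
\]
Apply this to $X^\beta h$, and use induction on $|\beta|\le N-1$.
\end{proof}

The collision invariants are classical when $b>0$ almost everywhere \cite{BDLP}. We need them for every $b$ as in \eqref{hyp}. Let $\mathcal I$ be the span of $1$, the components of $v$, and $\frac12|v|^2+I$.

\begin{lemma}\label{Lem invariants}
If $G\ge0$ is continuous on $Z$, not identically zero, and $G'G'_*=GG_*$ $\Pi$-almost everywhere, then $G>0$ and $\log G\in\mathcal I$. If $\psi\in L^1_{\rm loc}(Z)$ and $\Delta\psi=0$ $\Pi$-almost everywhere, then $\psi\in\mathcal I$.
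\end{lemma}

\begin{proof}
For almost every $(z,z_*)$, there is a $\sigma$ such that $G'G'_*=GG_*$ for almost every $(r,R)$. Letting $(r,R)\to(\frac12,0)$ gives
\[
G(z)G(z_*)=G(V,E/2)^2 .
\]
By continuity, this holds for all $z$ and $z_*$. In the coordinates $(v,\frac12|v|^2+I)$, the set $Z$ is open and convex, and $(V,E/2)$ is the midpoint of $z$ and $z_*$. The identity then shows that the zero set of $G$ is open. It is also closed, so it is empty. Thus $\log G$ is a continuous solution of Jensen's equation, and is therefore affine in these coordinates.

For the second assertion, average the translates and dilates of $\psi$ against a smooth approximate identity on the group of maps $(v,I)\mapsto(\lambda v+v_0,\lambda^2I)$. This group acts simply transitively on $Z$ and preserves the null sets of $\Pi$. So the averages are continuous and satisfy the same identity as $\psi$. By the first assertion, applied to their exponentials, they belong to $\mathcal I$. They converge to $\psi$ in $L^1_{\rm loc}$, and $\mathcal I$ is finite dimensional, so $\psi\in\mathcal I$.
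\end{proof}

\end{document}
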